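\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\basic}{\mathsf{Basic}}
\newcommand{\tso}{\mathsf{TS}_0}
\newcommand{\pkf}{\mathsf{PKF}}
\newcommand{\kf}{\mathsf{KF}}
\newcommand{\bdm}{\mathsf{BDM}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\ea}{\mathsf{EA}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\sent}{\mathsf{Sent}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\prt}{\mathsf{Pr}^2}
\newcommand{\lt}{\mathcal L_{\T}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\LRa}{\Leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\begin{document}

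\title{Reflection over disquotational truth without ordinal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer, Nicolai and Horsten showed that reflecting twice on the disquotational theory $\tso$ yields the compositional theory $\pkf$, along with more transfinite induction than $\pkf$ has, and that further iterations catch up with $\kf$. We give a short, self-contained proof. One lemma supplies the transfinite induction at every level, and a soundness argument for finite derivations replaces the appeal to the ordinal analysis of $\pkf$. The bounds also improve: $\xi\geq1$ reflections on $\tso$ give transfinite induction for exactly the ordinals below $\omega^{\omega^\xi}$.
\end{abstract}

\maketitle

\section{Introduction}

A theory of truth may say no more than that $A$ and $\T\gn A$ follow from one another, for each sentence $A$. Adding this to $\basic$, a version of elementary arithmetic in Basic De Morgan logic, gives the weak theory $\tso$. Fischer, Nicolai and Horsten \cite{fnh17} studied what becomes of $\tso$ under a repeated operation $\R$ of uniform reflection. The idea of obtaining compositional laws from disquotation in this way goes back to Halbach \cite{hal01}, and was developed in classical logic by Horsten and Leigh \cite{hol17}. For later discussion of the programme see \cite{fhn21,brl26}.

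Two axiomatizations of Kripke's theory of truth \cite{kri75} serve as yardsticks: the nonclassical $\pkf$ of Halbach and Horsten \cite{hah06}, and Feferman's classical $\kf$ \cite{fef91}. Strength is measured by the rules $\TI(\alpha)$ of transfinite induction up to $\alpha$ for the language with truth, which $\kf$ has for $\alpha<\varepsilon_0$. The main theorem of \cite{fnh17} says that $\R^2(\tso)$ contains $\pkf$ and, unlike $\pkf$, has $\TI(\omega^\omega)$. Its authors also obtain transfinite induction below $\omega^{\omega\cdot n}$ after $n$ reflections, below $\omega^{\omega^2}$ after $\omega$ reflections, and up to any $\alpha<\varepsilon_0$ by going further.\footnote{See Corollaries 1--3, Proposition 3, Lemma 7 and Observation 1 there. Our references to \cite{fnh17} are to the arXiv version.}

Their proof, the only one we know, recovers the laws of $\pkf$ group by group. It reaches $\omega^\omega$ by arithmetizing an external induction whose step is an internal induction, and treats the higher levels separately. Its heaviest ingredient is imported. That $\pkf$ stops short of $\omega^\omega$ is taken from the ordinal analysis in \cite{hah06}, which interprets $\pkf$ in a classical theory analysed by Cantini \cite{can89}. Fischer and Gratzl \cite{fig18} obtain upper bounds for $\pkf$ by another route, through infinitary proof systems.

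We shall prove the following, which includes all the results of \cite{fnh17} just listed.
\begin{itemize}
\item[(a)] $\R^2(\tso)$ contains $\pkf$ (Corollary \ref{cor:pkf}).
\item[(b)] $\R^\xi(\basic)$ and $\R^\xi(\tso)$ are closed under $\TI(\alpha)$ for all $\alpha<\omega^{\omega^\xi}$ (Proposition \ref{prop:ti}). For $\xi=2$ the bound is $\omega^{\omega^2}$, and for $\xi=\varepsilon_0$ it is $\varepsilon_0$.
\item[(c)] $\pkf$ is not closed under $\TI(\omega^\omega)$, so the inclusion in (a) is proper (Proposition \ref{prop:upper} and Corollary \ref{cor:proper}).
\end{itemize}
For (a) we keep the two steps of \cite{fnh17}, but handle all the truth laws together. The main simplification concerns (b) and (c), which rest on one idea: a sequent advances us by some ordinal, and an inference \emph{multiplies} that ordinal. For (b), we chain derivations to get products, and reflect to get suprema. For (c), we count the stages of Kripke's construction that pass between the truth of an antecedent and that of the succedent. Cut multiplies this number by $2$ and induction by $\omega$, so $\pkf$ never reaches $\omega^\omega$. No cut elimination, infinitary calculus or auxiliary classical theory of truth is needed. Besides routine arithmetization we use only the diagonal lemma and, for infinite $\xi$, L\"ob's theorem.

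Several devices are borrowed. Deriving induction from reflection is due to Kreisel and L\'evy \cite{krl68}. The sequents $J(\sigma)$ of \S\ref{sec:ti} descend from Gentzen's jump and occur in \cite{fnh17}. Our use of L\"ob's theorem is Schmerl's reflexive induction \cite{sch79}. Reading the two sides of a sequent at different stages is the method of asymmetric interpretation, which Cantini \cite{can89} applied to classical theories of truth. Here it is applied to $\pkf$-derivations as they stand.

\section{The laws of logic and truth}

This section fixes the systems of \cite{fnh17} and checks three routine facts about them.

\subsection{Logic and arithmetic}

Let $\mathcal L$ be the language of arithmetic, with identity and finitely many symbols for elementary functions, and let $\lt$ add the predicate $\T$. A sequent $\Gamma\Ra\Delta$ is a pair of finite sets of formulas. We write $A\LRa B$ for the two sequents $A\Ra B$ and $B\Ra A$. The logic $\bdm$ has the initial sequents $A\Ra A$, weakening, cut, and the classical left and right rules for $\wedge,\vee,\forall,\exists$. Its rules for negation are
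\[
\frac{\neg\Gamma\Ra\Delta}{\neg\Delta\Ra\Gamma}\;(\mathsf{CP}_1)
\qquad\qquad
\frac{\Gamma\Ra\neg\Delta}{\Delta\Ra\neg\Gamma}\;(\mathsf{CP}_2).
\]
The theory $\basic$ adds the identity sequents $\Ra t=t$ and $s=t,A(s)\Ra A(t)$, the basic axioms of elementary arithmetic $\ea$, and the rule
\[
\tag{$\IND$}
\frac{\Gamma,A(x)\Ra A(x+1),\Delta}{\Gamma,A(0)\Ra A(t),\Delta}
\qquad(x\text{ not free in }\Gamma,\Delta,A(0))
\]
for $\Delta_0$-formulas $A$ of $\mathcal L$. The following facts hold also in derivations from hypotheses, and we use them without comment.

\emph{Contraposition.} From $\neg A\Ra\neg A$, $(\mathsf{CP}_1)$ gives $\neg\neg A\Ra A$. So $\Gamma\Ra\Delta$ yields $\neg\neg\Gamma\Ra\Delta$ by cuts, and then $\neg\Delta\Ra\neg\Gamma$. Hence $\LRa$ is preserved by negation, as it is by the other connectives and the quantifiers.

\emph{Substitution.} If $x$ does not occur in $t$, the identity sequents turn $\Gamma(x)\Ra\Delta(x)$ into $x=t,\Gamma(t)\Ra\Delta(t)$. Quantifying $x$ and cutting with $\Ra\exists x\,(x=t)$ leaves $\Gamma(t)\Ra\Delta(t)$. If $x$ occurs in $t$, pass through a fresh variable.

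\emph{Arithmetic is classical.} We have $s=t,\neg s=t\Ra\neg t=t$ by identity, and $\neg t=t\Ra{}$ by contraposition. So for equations $A$ we have $A,\neg A\Ra{}$ and, contraposing, $\Ra A,\neg A$. Induction on $A$ extends both sequents to all of $\mathcal L$. Cutting with them gives the classical negation rules for $\mathcal L$-formulas, in any context.

\subsection{The theories $\tso$ and $\pkf$}

We write $\gn A$ for the numeral of the code of $A$. The term $x(y/v)$ denotes the result of putting the $y$-th numeral for the variable coded by $v$ in the expression coded by $x$. The term $[A(\vec x)]$ denotes the code of $A$ with the numerals of $\vec x$ put for these variables, and similarly for sequents. Dotted symbols stand for operations on codes. The formulas $\mathsf{ct}$ and $\sent$ define the closed terms and the $\lt$-sentences, and $\val$ is the arithmetically defined evaluation of closed terms.

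\begin{dfn}
$\tso$ is $\basic$ with the initial sequents $\T\gn A\LRa A$ for all $\lt$-sentences $A$. $\pkf$ is $\basic$ with $(\IND)$ for all $\lt$-formulas and the \emph{truth sequents} $G,B\Ra C$ and $G,C\Ra B$ given by the following table, where $\circ\in\{\wedge,\vee\}$ and $Q\in\{\forall,\exists\}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 & G & B & C\\ \hline
1& \mathsf{ct}(x)\wedge\mathsf{ct}(y) & \val(x)=\val(y) & \T(x\mathbin{\dot=}y)\\
2& \text{none} & \T x & \T[\T x]\\
3& \sent(x) & \neg\T x & \T(\dot\neg x)\\
4& \sent(x\mathbin{\dot\circ}y) & \T x\circ\T y & \T(x\mathbin{\dot\circ}y)\\
5& \sent(\dot Qvx) & Qy\,\T\,x(y/v) & \T(\dot Qvx)
\end{array}
\]
\end{dfn}

\noindent In a numerical instance of a row, if $G$ is true (or absent), the term in $C$ denotes a sentence. We always call this sentence $M$.

Fix the usual elementary notation system for the ordinals below $\Gamma_0$, with ordering $\prec$; see \cite{poh09}. The algebraic, monotonicity and continuity laws of ordinal arithmetic are provable for it in $\ea$. We identify ordinals with their notations, write the operations as terms, and suppress the arithmetical conditions saying that Greek variables range over notations. With $\forall\zeta\prec\eta\,A$ short for $\forall\zeta\,(\neg\,\zeta\prec\eta\vee A)$, transfinite induction up to $\alpha$ is the rule
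\[
\tag{$\TI(\alpha)$}
\frac{\forall\zeta\prec\eta\,A(\zeta)\Ra A(\eta)}{\Ra\forall\zeta\prec\alpha\,A(\zeta)}
\qquad(A\text{ in }\lt).
\]

\section{Reflection over $\tso$}

In \S\ref{sec:rule} we put reflection into the form in which it will be used. Claims (a), (b) and (c) are then proved in \S\ref{sec:comp}, \S\ref{sec:ti} and \S\ref{sec:upper}.

\subsection{Reflection on derivable rules}\label{sec:rule}

For sequents $H,S$ and a theory $U$, let $H\vdash_US$ mean that $S$ is derivable in $U$ when $H$ is allowed as an extra initial sequent. This relation is transitive. Let $\prt_U$ be its canonical $\Sigma_1$-definition. The theory $\R(U)$ is $\basic$ with the rule
\[
\tag{$\R_U$}
\frac{\Ra\prt_U([H(\vec x)],[S(\vec x)])\qquad\quad H(\vec x)}{S(\vec x)}\,.
\]
As in the applications in \cite{fnh17}, there may be free variables besides $\vec x$, and these are not replaced by numerals. By pairing, a single variable $x$ would do.

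We set $\R^0(U)=U$ and $\R^{\xi+1}(U)=\R(\R^\xi(U))$, and at limits we collect all earlier initial sequents and rules. As usual \cite{fef62}, diagonalization provides a definition, uniform in $\xi$, for which these clauses are provable. From now on $U$ ranges over the theories $\R^\xi(\basic)$ and $\R^\xi(\tso)$.

One point of interpretation needs comment. In \cite{fnh17}, $\prt_U$ is described as expressing provable \emph{admissibility}, although the rules reflected on there are all derivable. A derivable rule is provably admissible, since a proof of $H$ can be grafted onto the derivation. So our reflection rule is the weaker one, and our proofs of (a) and (b) work unchanged for any $\prt_U$ that provably includes derivability. On our reading the theories are also consistent (\S\ref{sec:upper}).\footnote{Some restriction on admissibility is needed for this. By the formalized second incompleteness theorem, $\basic$ proves that the rule from $\Ra\mathsf{Con}_U$ to $\Ra0=1$ is admissible in $U$. But $\R(U)$ proves $\mathsf{Con}_U$, by reflection on the instances of `$x$ is not a $U$-proof of $\Ra0=1$'. Reflection on all provably admissible rules would therefore be inconsistent.}

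The label $(\pa)$ on a lemma means that it is a theorem of Peano arithmetic. The proofs of these lemmas use only explicit operations on finite derivations and induction on numbers, and are to be read inside $\pa$.

\begin{lemma}[$\pa$]\label{lem:omega}\leavevmode
\begin{itemize}
\item[(i)] $(\IND)$ is a derivable rule of $\R(U)$ for all $\lt$-formulas. Hence $\R(U)$ contains $\pa$.
\item[(ii)] Let $\vec x$ not be free in $H$. If $\pa$ proves that $H\vdash_US(\vec n)$ for all numerals $\vec n$, then $H\vdash_{\R(U)}S(\vec x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From the premise of $(\IND)$, $n$ substitutions and cuts give $\Gamma,A(0)\Ra A(\bar n),\Delta$. This derivation is elementary in $n$, and $\basic$ proves that it exists for all $n$. So $(\R_U)$ gives $\Gamma,A(0)\Ra A(y),\Delta$ for a fresh $y$. Substitute $t$ for $y$.

(ii) By (i), $\R(U)$ proves the left premise of $(\R_U)$.\footnote{A device of Feferman's would even keep the left premise provable in $\basic$. Add `$p$ is a $U$-derivation of $[S(\vec x)]$ from $H$' to the antecedent of $S$, and reflect on $\vec x$ and $p$. Then quantify $p$ and cut the added formula, using $\pa$.}
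\end{proof}

\noindent Taking $\Ra0=0$ for $H$ gives (ii) for outright provability. In particular, every theorem of $U$ is a theorem of $\R(U)$.

\subsection{Compositionality from reflection}\label{sec:comp}

The first reflection gives the numerical instances of the truth sequents, and the second generalizes them.

\begin{lemma}[$\pa$]\label{lem:inst}
$\R(\tso)$ proves
\begin{itemize}
\item[(i)] $\T[A(v)]\LRa A(v)$, for every formula $A$ with at most $v$ free;
\item[(ii)] every numerical instance of a truth sequent of $\pkf$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Once the closed term $[A(\bar n)]$ is evaluated, the instances for $v=\bar n$ are initial sequents of $\tso$. So $\pa$ proves that all these instances are derivable in $\tso$, and Lemma \ref{lem:omega}(ii) applies.

(ii) If $G$ is false, $\basic$ refutes it and we are done by weakening. Otherwise $C\LRa M$ by (i), so it suffices to derive $B\LRa M$. In row 1, $M$ is a closed equation $s=t$, and $\pa$ proves $\val(\gn s)=s$ and $\val(\gn t)=t$. In row 2, $B$ is $M$. In rows 3--5, $M$ is $\neg A$, $A\circ A'$ or $Qv\,A(v)$, and $B$ is correspondingly $\neg\T\gn A$, $\T\gn A\circ\T\gn{A'}$ or $Qy\,\T[A(y)]$. Apply (i) under the connective or quantifier.
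\end{proof}

\begin{corollary}\label{cor:pkf}
All initial sequents and rules of $\pkf$ are derivable in $\R^2(\tso)$.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:omega} with $U=\R(\tso)$. Part (i) gives induction. Part (ii) gives the truth sequents, since Lemma \ref{lem:inst}(ii) is a theorem of $\pa$.
\end{proof}

\subsection{Transfinite induction from reflection}\label{sec:ti}

Fix an $\lt$-formula $A$, and write $P(\eta)$ for $\forall\zeta\prec\eta\,A(\zeta)$. For each ordinal $\sigma$ consider the sequent
\[
\tag{$J(\sigma)$} P(\eta)\Ra P(\eta+\sigma),
\]
in which $\eta$ is a free variable and $\sigma$ is given by its numeral. Let $\Mult(U,\lambda)$ be the arithmetical statement that $U$ can multiply by every ordinal below $\lambda$:
\[
J(\sigma)\vdash_UJ(\sigma\cdot\rho)\quad\text{for all $\sigma$ and all $\rho<\lambda$.}
\]

\begin{lemma}[$\pa$]\label{lem:mult}\leavevmode
\begin{itemize}
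\item[(i)] $\Mult(U,\omega)$.
\item[(ii)] If $\lambda$ is a limit and $\pa$ proves $\Mult(U,\lambda)$, then $\Mult(\R(U),\lambda^\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) $J(0)$ is provable. Substituting $\eta+\sigma\cdot k$ for $\eta$ in $J(\sigma)$, and cutting with $J(\sigma\cdot k)$, gives $J(\sigma\cdot(k+1))$.

(ii) Fix $\sigma$, and let $S(x)$ be the sequent
\[
x\prec\lambda,\ P(\eta)\Ra P(\eta+\sigma\cdot x).
\]
$\pa$ proves that $J(\sigma)\vdash_US(\bar n)$ for all $n$: use $\Mult(U,\lambda)$ if $n\prec\lambda$, and refute $\bar n\prec\lambda$ otherwise. So $J(\sigma)\vdash_{\R(U)}S(x)$ by Lemma \ref{lem:omega}(ii). Provably in $\basic$, every $\zeta\prec\eta+\sigma\cdot\lambda$ lies below $\eta+\sigma\cdot x$ for some $x\prec\lambda$. The quantifier rules therefore give
\[
J(\sigma)\vdash_{\R(U)}J(\sigma\cdot\lambda).
\]
Since $\sigma$ was arbitrary, transitivity yields $J(\sigma)\vdash_{\R(U)}J(\sigma\cdot\lambda^k)$ for all $k<\omega$. Finally, each $\rho<\lambda^\omega$ is below some $\lambda^k$, and then $\basic$ proves $P(\eta+\sigma\cdot\lambda^k)\Ra P(\eta+\sigma\cdot\rho)$.
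\end{proof}

Put $\delta_\xi=\omega^{\omega^\xi}$. Thus $\delta_0=\omega$, $\delta_{\xi+1}=(\delta_\xi)^\omega$, and the sequence is continuous at limits.

\begin{proposition}\label{prop:ti}
Let $U$ be $\basic$ or $\tso$. For every $\alpha<\delta_\xi$, the rule $\TI(\alpha)$ is derivable in $\R^\xi(U)$.
\end{proposition}

\begin{proof}
The premise $P(\eta)\Ra A(\eta)$ of $\TI(\alpha)$ yields $J(1)$. The conclusion $\Ra P(\alpha)$ follows from $J(\alpha)$ on putting $\eta=0$, as $P(0)$ holds vacuously. So it suffices to prove $\Mult(\R^\xi(U),\delta_\xi)$, which we call $\Phi(\xi)$. By Lemma \ref{lem:mult}, $\pa$ proves $\Phi(0),\Phi(1),\Phi(2),\dots$ in turn. This settles the finite levels.

For the general case, argue in $\pa$ and assume that $\forall\xi\,\Phi(\xi)$ is provable in $\pa$. Then so is each of its instances, and Lemma \ref{lem:mult} gives $\Phi$ at $0$ and at all successors. If $\xi$ is a limit and $\rho<\delta_\xi$, then $\rho<\delta_\nu$ for a successor $\nu<\xi$. Derivations in $\R^\nu(U)$ are derivations in $\R^\xi(U)$, so $\Phi$ holds at limits too. Thus $\pa$ proves that the provability of $\forall\xi\,\Phi(\xi)$ implies $\forall\xi\,\Phi(\xi)$. By L\"ob's theorem, $\pa$ proves $\forall\xi\,\Phi(\xi)$.
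\end{proof}

\noindent Side formulas not containing $\eta$ may be added to $J(\sigma)$ throughout, which gives $\TI(\alpha)$ with side formulas as well.

\begin{corollary}
$\R^{\varepsilon_0}(\tso)$ contains $\pkf$ extended by all the rules $\TI(\alpha)$ for $\alpha<\varepsilon_0$.
\end{corollary}

\noindent This is the sense in which reflection reaches $\kf$ in \cite{fnh17}. For the relation of that extension of $\pkf$ to the sentences $\kf$ proves true, see \cite{nic18}.

\subsection{The limits of $\pkf$ and of reflection}\label{sec:upper}

From here on nothing has to be formalized. Define Kripke's stages by recursion on $\alpha$. Write $\alpha\models A$ if the sentence $A$ is true, under the Strong Kleene scheme, in the standard model of arithmetic with $\T$ interpreted as follows:
\begin{itemize}
\item its extension consists of the sentences $E$ with $\beta\models E$ for some $\beta<\alpha$;
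\item its anti-extension consists of the sentences $E$ with $\beta\models\neg E$ for some $\beta<\alpha$.
\end{itemize}
The scheme is monotone, so a sentence that holds at one stage persists at all later stages.

\begin{dfn}
A sequent \emph{has delay} $\sigma$ if, for each of its closed numerical instances $\Gamma\Ra\Delta$ and every $\alpha$,
\begin{align*}
\tag{D1}&\alpha\models\textstyle\bigwedge\Gamma\quad\text{implies}\quad\alpha+\sigma\models\bigvee\Delta,\\
\tag{D2}&\alpha\models\textstyle\bigwedge\neg\Delta\quad\text{implies}\quad\alpha+\sigma\models\bigvee\neg\Gamma.
\end{align*}
\end{dfn}

\noindent By persistence, the sequent then has every greater delay too.

\begin{lemma}\label{lem:delay}\leavevmode
\begin{itemize}
\item[(i)] The initial sequents of $\tso$ and of $\pkf$ have delay $1$.
\item[(ii)] Suppose that the premises of an inference have delay $\sigma$. Then its conclusion has delay $\sigma\cdot2$ for cut, $\sigma$ for the other rules of $\basic$, and $\sigma\cdot\omega$ for unrestricted $(\IND)$.
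\end{itemize}
\end{lemma}

\begin{proof}
(i) The initial sequents of $\basic$ have delay $0$, and so do instances of truth sequents with $G$ false. Say that $X$ \emph{tracks} $Y$ if, for all $\alpha$,
\[
\alpha\models X\ \text{ implies }\ \alpha\models Y,
\qquad
\alpha\models Y\ \text{ implies }\ \alpha+1\models X,
\]
and the same holds for $\neg X$ and $\neg Y$. If $X$ and $X'$ track the same sentence, then $X\Ra X'$ has delay $1$. Both $A$ and $\T\gn A$ track $A$, which covers $\tso$. In the remaining instances of truth sequents, $C$ therefore tracks $M$. So does $B$. In rows 1 and 2 it has the same value as $M$ at every stage. In rows 3--5, use that tracking is preserved when a connective or quantifier is applied on both sides.

(ii) The rules $(\mathsf{CP}_1)$ and $(\mathsf{CP}_2)$ interchange (D1) and (D2). For weakening and the rules for $\wedge,\vee,\forall,\exists$, the ordinary soundness argument applies, because each side of the sequent is evaluated at one fixed stage. Take the right rule for $\forall$. If $\Gamma$ holds at $\alpha$ and no member of $\Delta$ holds at $\alpha+\sigma$, then every $A(\bar n)$ holds at $\alpha+\sigma$, and so does $\forall xA$. For (D2), if $\alpha\models\neg\forall xA$, then $\alpha\models\neg A(\bar n)$ for some $n$, and we use that instance of the premise.

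For cut, let $\Gamma$ hold at $\alpha$. At $\alpha+\sigma$ it still holds, and so does either a member of $\Delta$ or the cut formula. In the latter case the second premise gives a member of $\Delta$ at $\alpha+\sigma\cdot2$. For (D2), use the premises in the opposite order.

For $(\IND)$, let $t$ have value $m$. Suppose that $\Gamma$ and $A(0)$ hold at $\alpha$. By induction on $k$, either $A(\bar k)$ or a member of $\Delta$ holds at $\alpha+\sigma\cdot k$. Taking $k=m$ gives (D1) with delay $\sigma\cdot\omega$. For (D2), descend in the same way from $\neg A(\bar m)$ to $\neg A(0)$. If $A$ is arithmetical, as in $\basic$, both clauses are trivial unless $A(0)$ is true and $A(\bar m)$ false. Then $A(\bar k)$ is true and $A(\overline{k+1})$ false for some $k$, and this one instance of the premise gives delay $\sigma$.
\end{proof}

It remains to find a formula that satisfies the premise of transfinite induction but becomes true slowly. We take one that says `I am true of all smaller ordinals'.

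\begin{proposition}\label{prop:upper}
$\pkf$ is not closed under $\TI(\omega^\omega)$.
\end{proposition}

\begin{proof}
By the diagonal lemma, choose an arithmetical $\theta$ such that, for
\[
D(\eta):=\forall z\,(\neg\theta(\eta,z)\vee\T z),
\]
$\ea$ proves $\theta(\eta,z)\leftrightarrow\exists\zeta\prec\eta\;z=[D(\zeta)]$. For each subformula $E(\vec x)$ of $D$, $\pkf$ proves $E(\vec x)\LRa\T[E(\vec x)]$. This follows by induction on $E$, using row 1 of the table for equations, row 2 for $\T z$, and rows 3--5 for compound formulas. In particular $\pkf$ proves $D(\zeta)\Ra\T[D(\zeta)]$. Hence it proves $\forall\zeta\prec\eta\,D(\zeta),\,\theta(\eta,z)\Ra\T z$, and so
\begin{equation}\label{eq:prog}
\forall\zeta\prec\eta\,D(\zeta)\Ra D(\eta).
\end{equation}

If $\alpha\models D(\beta)$, then each $D(\gamma)$ with $\gamma<\beta$ holds at a stage before $\alpha$. By induction on $\alpha$ it follows that $\beta\leq\alpha$. So for a limit $\lambda$, the sentence $\forall\zeta\prec\lambda\,D(\zeta)$ holds at no stage below $\lambda$. By (D1) with $\alpha=0$,
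\begin{equation}\label{eq:slow}
\Ra\forall\zeta\prec\lambda\,D(\zeta)\quad\text{has no delay below }\lambda.
\end{equation}
But by Lemma \ref{lem:delay}, a sequent with a $\pkf$-derivation of height $h$ has delay $\omega^h$. Thus $\pkf$ proves \eqref{eq:prog} and does not prove $\Ra\forall\zeta\prec\omega^\omega\,D(\zeta)$.
\end{proof}

\begin{corollary}\label{cor:proper}
$\R^2(\tso)$ properly extends $\pkf$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:pkf} it contains $\pkf$, and so proves \eqref{eq:prog}. By Proposition \ref{prop:ti} it then proves $\Ra\forall\zeta\prec\omega^\omega\,D(\zeta)$.
\end{proof}

This completes the proof of (a)--(c). The same count shows that (b) is optimal for $\tso$.

\begin{observation}\label{obs:sharp}
For $\xi\geq1$, $\R^\xi(\tso)$ is not closed under $\TI(\delta_\xi)$. In particular it is consistent.
\end{observation}

\begin{proof}
We show by induction on $\xi$ that whatever is derivable in $\R^\xi(\tso)$ from a sequent of delay $\sigma\geq1$ has delay $\sigma\cdot\rho$ for some $\rho<\delta_\xi$. Derivations are finite, and the ordinals below $\delta_\xi$ are closed under products. So it is enough that each inference multiplies delays by a factor below $\delta_\xi$.

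Lemma \ref{lem:delay} covers the rules of $\basic$. Any other inference is an instance of $(\R_U)$ with $U=\R^\nu(\tso)$ and $\nu<\xi$. Let its premises have delay $\tau\geq1$. The left premise is arithmetical, hence true, so $H(\vec n)\vdash_US(\vec n)$ for all numerals $\vec n$. By the induction hypothesis every $S(\vec n)$ has delay $\tau\cdot\delta_\nu$. Hence so does $S(\vec x)$, and $\delta_\nu<\delta_\xi$ as required.

All theorems of $\R^\xi(\tso)$ therefore have a delay below $\delta_\xi$. They include $D(\zeta)\Ra\T[D(\zeta)]$ by Lemma \ref{lem:inst}(i), and hence \eqref{eq:prog}. Now apply \eqref{eq:slow} with $\lambda=\delta_\xi$.
\end{proof}

\noindent The same induction bounds the delays in $\R^\xi(\basic)$, so these theories are consistent as well.

\section{Conclusion}

The comparison of $\pkf$ with iterated reflection comes down to the ordinals by which a theory can multiply. Cuts provide the finite factors. Induction provides the factor $\omega$, so that finite derivations in $\pkf$ stay below $\omega^\omega$. Each reflection provides the supremum of the factors available before it. Read as a construction, this gives the transfinite induction of \cite{fnh17} and more. Read as a bound on Kripke stages, it separates $\R^2(\tso)$ from $\pkf$.

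The conclusion of \cite{fnh17} asks how much finitely many reflections can achieve. For transfinite induction in $\lt$, and with reflection on derivable rules, Proposition \ref{prop:ti} and Observation \ref{obs:sharp} give the answer: exactly the ordinals below $\omega^{\omega^\omega}$. They also show that $\varepsilon_0$ is the first level to have all the transfinite induction of $\kf$. Delays give no upper bound on the \emph{arithmetical} theorems of these systems, since every arithmetical truth holds at stage $0$. For that question one would still need an analysis like that of \cite{hah06}.

\begin{thebibliography}{99}

\bibitem{brl26} P.~Brocci and G.~E. Leigh. Minimising disquotational truth. arXiv:2611.16597, 2026.

\bibitem{can89} A.~Cantini. Notes on formal theories of truth. \emph{Z. Math. Logik Grundlag. Math.}, 35:97--130, 1989.

\bibitem{fef62} S.~Feferman. Transfinite recursive progressions of axiomatic theories. \emph{J. Symbolic Logic}, 27:259--316, 1962.

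\bibitem{fef91} S.~Feferman. Reflecting on incompleteness. \emph{J. Symbolic Logic}, 56:1--49, 1991.

\bibitem{fig18} M.~Fischer and N.~Gratzl. Truth, partial logic and infinitary proof systems. \emph{Studia Logica}, 106:515--540, 2018.

\bibitem{fhn21} M.~Fischer, L.~Horsten, and C.~Nicolai. Hypatia's silence: truth, justification, and entitlement. \emph{No\^us}, 55:62--85, 2021.

\bibitem{fnh17} M.~Fischer, C.~Nicolai, and L.~Horsten. Iterated reflection over full disquotational truth. \emph{J. Logic Comput.}, 27:2631--2651, 2017. arXiv:1703.02301.

\bibitem{hal01} V.~Halbach. Disquotational truth and analyticity. \emph{J. Symbolic Logic}, 66:1959--1973, 2001.

\bibitem{hah06} V.~Halbach and L.~Horsten. Axiomatizing Kripke's theory of truth. \emph{J. Symbolic Logic}, 71:677--712, 2006.

\bibitem{hol17} L.~Horsten and G.~E. Leigh. Truth is simple. \emph{Mind}, 126:195--232, 2017.

\bibitem{krl68} G.~Kreisel and A.~L\'evy. Reflection principles and their use for establishing the complexity of axiomatic systems. \emph{Z. Math. Logik Grundlag. Math.}, 14:97--142, 1968.

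\bibitem{kri75} S.~Kripke. Outline of a theory of truth. \emph{J. Philosophy}, 72:690--716, 1975.

\bibitem{nic18} C.~Nicolai. Provably true sentences across axiomatizations of Kripke's theory of truth. \emph{Studia Logica}, 106:101--130, 2018.

\bibitem{poh09} W.~Pohlers. \emph{Proof Theory: The First Step into Impredicativity}. Springer, 2009.

\bibitem{sch79} U.~R. Schmerl. A fine structure generated by reflection formulas over primitive recursive arithmetic. In \emph{Logic Colloquium '78}, pages 335--350. North-Holland, 1979.

\end{thebibliography}

\end{document}
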